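\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\setlist{topsep=2pt, itemsep=2pt, parsep=0pt}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{The approximation threshold of 2-sparse bimatrix games is a factor of $\sqrt 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A bimatrix game is 2-sparse if each row and column of each payoff matrix has at most two nonzero entries.
We determine how well the equilibria of such games can be approximated multiplicatively when payoffs are nonnegative.
Finding a profile in which every strategy played is within a factor $K$ of a best response is PPAD-complete for $K < \sqrt 2$, and takes polynomial time for $K \geq \sqrt 2$.
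In particular, the known hardness of relative $\varepsilon$-well-supported equilibria in nonnegative games extends from $\varepsilon \leq 1/57$ to all $\varepsilon < 1 - 1/\sqrt 2$.
We also show that exact equilibria of 2-sparse games are hard to find as soon as two distinct positive payoffs are allowed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In 2006, Chen, Deng and Teng showed that two-player games remain hard to solve when almost all their payoffs are zero.
Call a game $k$-sparse if each row and column of each payoff matrix has at most $k$ nonzero entries.
Finding a Nash equilibrium is PPAD-complete in general \citep{DGP2009, CDT2009}, and \citet{CDT2006} proved that this is already so for $k = 10$.
The same paper, along with \citet{CLR2006}, gave a polynomial-time algorithm for 2-sparse \emph{win-lose} games, whose payoffs are all 0 or 1.
Twenty years later, \citet{BFGS2026} proved hardness for 3-sparse win-lose games.
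These results leave one level of sparsity undecided, namely 2-sparse games with more than one positive payoff.

This note settles that case for nonnegative payoffs, for exact equilibria and for every multiplicative approximation.
Say that a profile is a $K$-equilibrium if each pure strategy in its support earns at least $1/K$ times the payoff of a best response.
We prove that finding a $K$-equilibrium of a 2-sparse game is PPAD-complete for every $K < \sqrt 2$, and we give a polynomial-time algorithm for $K = \sqrt 2$.

\paragraph{}
Our first contribution concerns sparse games.
Hardness for win-lose games was obtained at logarithmic sparsity by \citet{Liu-Sheng2018}, and then at sparsity 3 by \citet{BFGS2026}.
We show that sparsity 2 suffices with any two distinct positive payoffs, for instance with payoffs in $\{0,1,2\}$.
Together with the earlier results, this classifies the complexity of exact equilibria for every sparsity and every finite set of nonnegative payoffs containing zero.

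The second contribution concerns multiplicative approximation in games that need not be sparse.
A $K$-equilibrium is usually called a relative $\varepsilon$-well-supported Nash equilibrium, with $\varepsilon = 1 - 1/K$.
\citet{Daskalakis2013} proved that finding one is PPAD-complete for every $\varepsilon < 1$ when payoffs can take both signs.
The nonnegative case has proved more difficult.
\citet{Rubinstein2018} obtained hardness for a small constant $\varepsilon$, and \citet{DFHM2024} for $\varepsilon \leq 1/57 \approx 0.018$, which is the best bound we know of.
We raise it to every $\varepsilon < 1 - 1/\sqrt 2 \approx 0.293$.
We do not determine the threshold for games that are not 2-sparse, and it may be higher.

The third contribution is the matching algorithm.
The polynomial-time algorithms cited above require all positive payoffs to be equal.
Ours allows arbitrary nonnegative payoffs.
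It eliminates strategies until a suitable support remains, and then solves one linear program.

Our notion of approximation should not be confused with two others.
Additive errors of constant size are uninformative here, since uniform play is already an approximate equilibrium of a large sparse game \citep{Daskalakis-Papadimitriou2009}.
And if only each player's \emph{average} payoff must be within a factor of the optimum, then a factor 2 is achievable in every nonnegative game \citep{FNS2007}.
We constrain every strategy that is played.

\paragraph{}
Section \ref{sec:model} defines the problem and restates it in terms of a single square matrix.
Section \ref{sec:hardness} proves hardness below $\sqrt 2$, and section \ref{sec:algorithm} gives the algorithm at $\sqrt 2$.
Section \ref{sec:values} turns to exact equilibria and the role of the payoff values.

\section{Sparse games and approximate equilibria}
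\label{sec:model}

A bimatrix game is a pair $(A,B)$ of matrices of the same dimensions.
Throughout, their entries are nonnegative rational numbers.
When the row player uses the mixed strategy $x$ and the column player uses $y$, row $i$ earns $(Ay)_i$ and column $j$ earns $(B^\top x)_j$.
A matrix is $k$-sparse if each of its rows and columns has at most $k$ nonzero entries, and the game is $k$-sparse if both $A$ and $B$ are.

\begin{definition}
Let $K \geq 1$. The profile $(x,y)$ is a $K$-equilibrium if, for all $i$ and $j$,
\begin{align*}
x_i > 0 &\implies K \, (Ay)_i \geq \textstyle \max_k \, (Ay)_k, \\
y_j > 0 &\implies K \, (B^\top x)_j \geq \textstyle \max_k \, (B^\top x)_k.
\end{align*}
\end{definition}

A 1-equilibrium is a Nash equilibrium, and it is a $K$-equilibrium for every $K$.
Since finding a Nash equilibrium is in PPAD \citep{Papadimitriou1994}, only hardness needs proof in the completeness results below.

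These conditions are unaffected when $x$ or $y$ is multiplied by a positive number.
Following \citet{Lemke-Howson1964}, we can therefore normalize payoffs instead of probabilities.
Let $M$ be a nonnegative square matrix whose rows and columns are indexed by the same set.
For a vector $z \geq 0$, we call $z_i$ the \emph{level} of the index $i$ and $(Mz)_i$ its \emph{load}, and we say that $i$ is \emph{active} if $z_i > 0$.

\begin{definition}
A nonzero vector $z \geq 0$ is $K$-balanced for $M$ if, for all $i$,
\begin{align}
(Mz)_i &\leq K, \label{eq:cap} \\
z_i > 0 &\implies (Mz)_i \geq 1. \label{eq:floor}
\end{align}
\end{definition}

The next lemma is the approximate form of a standard correspondence.
Its second part involves an \emph{imitation game}, in which one payoff matrix is the identity $I$ \citep{McLennan-Tourky2010}.

\begin{lemma}
\label{lem:balanced}
(a) If $z = (x,y)$ is $K$-balanced for
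\begin{equation}
M = \begin{pmatrix} 0 & A \\ B^\top & 0 \end{pmatrix}, \label{eq:block}
\end{equation}
then $x$ and $y$ are nonzero, and once normalized they form a $K$-equilibrium of $(A,B)$.

(b) Let $M$ be a nonnegative square matrix with no zero column. If $(x,y)$ is a $K$-equilibrium of $(I, M^\top)$, then a positive multiple of $x$ is $K$-balanced for $M$.
\end{lemma}

\begin{proof}
In (a) we have $Mz = (Ay, B^\top x)$.
By (\ref{eq:floor}), $x \neq 0$ implies $y \neq 0$ and conversely, so both are nonzero.
Active strategies earn at least 1 and no strategy earns more than $K$, which gives the claim.

In (b), if $x_i > 0$ then $K y_i \geq \max_k y_k > 0$.
So column $i$ is played, and $K (Mx)_i \geq \max_k (Mx)_k$.
This maximum is positive because $M$ has no zero column.
Rescaling $x$ so that the maximum equals $K$ yields (\ref{eq:cap}) and (\ref{eq:floor}).
\end{proof}

\paragraph{\textnormal{\itshape Example.}}
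Suppose that the levels of two indices $s$ and $p$ enter three loads, equal to $z_s$, $z_p$ and $\eta \, (z_s + z_p)$.
If $\eta > K/2$, then the first two loads cannot both reach 1, as the third would exceed $K$.
If $\eta < 1/K$, then the third load cannot reach 1 unless $s$ and $p$ are both active, as neither level exceeds $K$.
A number $\eta$ with both properties exists exactly when $K < \sqrt 2$.
We will see that this one configuration accounts for the threshold.

\section{Hardness below the threshold}
\label{sec:hardness}

We reduce from the problem \textsc{Pure-Circuit} of \citet{DFHM2024}, which we first recall.
An instance consists of a finite set of variables and a set of gates.
Each gate involves three distinct variables, and each variable is an output of exactly one gate.
A solution gives every variable a value in $\{0, 1, \bot\}$, subject to the following rules.

\begin{enumerate}
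\item A \textsc{Nor} gate has two inputs and one output. If both inputs are 0, the output is 1. If some input is 1, the output is 0.
\item A \textsc{Purify} gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal the input.
\end{enumerate}

\begin{theorem*}[\citealt{DFHM2024}]
\textsc{Pure-Circuit} is PPAD-complete.
\end{theorem*}

Our first result transfers this hardness to 2-sparse games.

\begin{theorem}
\label{thm:hardness}
Fix rational numbers $K$ and $\eta$ with $1 \leq K < \sqrt 2$ and $K/2 < \eta < 1/K$.
Finding a $K$-equilibrium of a 2-sparse game is PPAD-complete, even for imitation games with payoffs in $\{0, \eta, 1\}$.
\end{theorem}

For instance, after multiplying by 10, payoffs in $\{0, 7, 10\}$ suffice for every $K < 1.4$.

The proof has to ensure that an equilibrium involves the whole circuit.
Earlier reductions do this by superimposing a generalized matching pennies game \citep{DGP2009}.
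\citet{BFGS2026} use a sparse cyclic version of that device, which adds one nonzero entry to each strategy that encodes the circuit.
We also use a cyclic arrangement, but the cycle runs through the gates themselves and needs no additional entry.

\begin{proof}
Given an instance of \textsc{Pure-Circuit}, we build a matrix $M$.
We describe it as a directed graph, with an arc of weight $M_{ij}$ from $j$ to $i$ whenever $M_{ij} > 0$.
Arcs have weight 1 unless stated otherwise.

\emph{Rails.}
Each variable $v$ has two rails, $R(v,0)$ and $R(v,1)$.
A rail is a directed path made of a first node, then one \emph{probe} for each test that reads the rail, then a last node.

\emph{Tests.}
A test that reads a rail consists of three nodes $s$, $s^+$ and $s^-$, and it has its own probe $p$ on that rail.
Its arcs are
\begin{equation}
s \to s^- \text{ of weight } 1, \qquad
s \to s^+ \text{ of weight } \eta, \qquad
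p \to s^+ \text{ of weight } \eta.
\label{eq:test}
\end{equation}
We refer to the test by its node $s$.
The arc $p \to s^+$ is called a \emph{side arc}.
All other arcs of the construction are \emph{track arcs}.

\emph{Blocks.}
The block of a variable $v$ consists of its two rails and of one or two tests, according to the gate of which $v$ is an output.
In each case the node $s$ is the \emph{entry} of the block, and an arc to a rail means an arc to its first node.
\begin{enumerate}
\item If $v$ is the first output of a \textsc{Purify} gate with input $u$, a test $s$ reads $R(u,1)$. There are arcs $s^+ \to R(v,1)$ and $s^- \to R(v,0)$.
\item If $v$ is the second output of that gate, a test $s$ reads $R(u,0)$. There are arcs $s^+ \to R(v,0)$ and $s^- \to R(v,1)$.
\item If $v$ is the output of a \textsc{Nor} gate with inputs $u$ and $u'$, a test $s$ reads $R(u,1)$. Its node $r = s^-$ starts a second test, which reads $R(u',1)$. There are arcs $s^+ \to R(v,0)$, $r^+ \to R(v,0)$ and $r^- \to R(v,1)$. See figure \ref{fig:block}.
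\end{enumerate}
Finally, arrange the blocks in any cyclic order, and add an arc from the last node of each rail to the entry of the next block.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth, every node/.style={font=\small}]
\node (s) at (0,0) {$s$};
\node (sp) at (2,1.2) {$s^+$};
\node (r) at (2,-0.8) {$r$};
\node (rp) at (4,0) {$r^+$};
\node (rm) at (4,-1.4) {$r^-$};
\node[draw] (R0) at (7,0.9) {$R(v,0)$};
\node[draw] (R1) at (7,-1.4) {$R(v,1)$};
\node (nx) at (10.4,-0.3) {next entry};
\node (p) at (2,2.5) {probe of $R(u,1)$};
\node (pp) at (7,-0.4) {probe of $R(u',1)$};
\draw[->] (-1.2,0.4) -- (s);
\draw[->] (-1.2,-0.4) -- (s);
\draw[->] (s) -- node[above] {$\eta$} (sp);
\draw[->] (s) -- (r);
\draw[->] (r) -- node[above] {$\eta$} (rp);
\draw[->] (r) -- (rm);
\draw[->] (sp) -- (R0);
\draw[->] (rp) -- (R0);
\draw[->] (rm) -- (R1);
\draw[->] (R0) -- (nx);
\draw[->] (R1) -- (nx);
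\draw[->, dashed] (p) -- node[right] {$\eta$} (sp);
\draw[->, dashed] (pp) -- node[below] {$\eta$} (rp);
\end{tikzpicture}
\caption{The block of the output $v$ of a \textsc{Nor} gate. Side arcs are dashed.}
\label{fig:block}
\end{figure}

The graph has size linear in that of the circuit.
The nodes with two incoming arcs are the entries, the nodes $s^+$ of tests, and the first nodes of some rails.
The nodes with two outgoing arcs are the nodes $s$ of tests and the probes.
No node has more, so $M$ is 2-sparse, and so is the game $(I, M^\top)$.
Every node has an outgoing arc of weight 1, so $M$ has no zero column.
By lemma \ref{lem:balanced}(b), it remains to recover a solution of the circuit from any $K$-balanced vector $z$.

We first establish two properties of $z$.
\begin{itemize}
\item[(P1)] Every active node has an active predecessor along a track arc.
\item[(P2)] For every test $s$ with probe $p$: if $s^+$ is active then $z_p > 0$, and if $s^-$ is active then $z_p < 1$.
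\end{itemize}
All levels are at most $K$, by (\ref{eq:cap}) and because every node has an outgoing arc of weight 1.
If $s^+$ is active, then $\eta \, (z_s + z_p) \geq 1$.
Since $\eta K < 1$, both $z_s$ and $z_p$ must be positive.
This gives the first half of (P2).
It also gives (P1), because the other nodes only receive track arcs.
If $s^-$ is active, then $z_s \geq 1$.
Having $z_p \geq 1$ as well would put a load of at least $2 \eta > K$ on $s^+$, so $z_p < 1$.

Now we define the values of the variables.
As $z \neq 0$, following (P1) backward produces a cycle of track arcs whose nodes are all active.
Within a block the track arcs form no cycle, and the only track arcs leaving a block go from the last nodes of its rails to the next entry.
The cycle therefore visits every block, and every variable has a rail whose last node is active.

Call a rail \emph{full} if its last node is active, and \emph{empty} if its first node is inactive.
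Each node of a rail other than the first has a single incoming arc, of weight 1.
If it is active, the preceding node thus has level at least 1.
Hence all probes of a full rail have level at least 1, and all nodes of an empty rail are inactive.
Property (P2) then gives
\begin{equation}
\begin{aligned}
\text{the test $s$ reads a full rail} &\implies s^- \text{ is inactive}, \\
\text{the test $s$ reads an empty rail} &\implies s^+ \text{ is inactive}.
\end{aligned}
\label{eq:read}
\end{equation}
Give $v$ the value $c \in \{0,1\}$ if $R(v, 1-c)$ is empty, and the value $\bot$ if neither of its rails is empty.
This is well defined, since one of the two rails is full and a full rail is not empty.
For the same reason, if $v$ has the value $c \in \{0,1\}$ then $R(v,c)$ is full.

It remains to check the gates, using (\ref{eq:read}) and (P1).
Consider a \textsc{Nor} gate with inputs $u, u'$ and output $v$.
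If both inputs are 0, then $R(u,1)$ and $R(u',1)$ are empty.
So $s^+$ and $r^+$ are inactive, $R(v,0)$ is empty, and $v$ is 1.
If $u$ is 1, then $r = s^-$ is inactive, and so is $r^-$.
If $u'$ is 1, then $r^-$ is inactive directly.
In either case $R(v,1)$ is empty, and $v$ is 0.

Consider next a \textsc{Purify} gate with input $u$, first output $v$ and second output $w$.
The same reasoning gives
\begin{align*}
R(u,1) \text{ full} &\implies v \text{ is } 1, &
R(u,1) \text{ empty} &\implies v \text{ is } 0, \\
R(u,0) \text{ full} &\implies w \text{ is } 0, &
R(u,0) \text{ empty} &\implies w \text{ is } 1.
\end{align*}
One rail of $u$ is full, so one output is in $\{0,1\}$.
If $u$ is in $\{0,1\}$, its other rail is empty, and both outputs equal $u$.
The values therefore solve the circuit.
\end{proof}

\paragraph{}
Two consequences follow.
The first is obtained by dropping the sparsity requirement and writing $\varepsilon = 1 - 1/K$.

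\begin{corollary}
For every fixed rational $\varepsilon \in [0, 1 - 1/\sqrt 2)$, finding a relative $\varepsilon$-well-supported Nash equilibrium of a bimatrix game with nonnegative payoffs is PPAD-complete.
\end{corollary}

The second identifies the order of magnitude at which additive approximation becomes hard.
Recall that a profile is an additive $\delta$-well-supported equilibrium if each strategy played earns at most $\delta$ less than a best response.

\begin{corollary}
In 2-sparse $n \times n$ games with payoffs in $[0,1]$, finding an additive $(c/n)$-well-supported equilibrium is PPAD-complete for every fixed rational $c \in [0, 1 - 1/\sqrt 2)$, and is trivial for $c \geq 2$.
\end{corollary}

\begin{proof}
In the game $(I, M^\top)$ above, each column of $I$ and of $M$ contains a 1, so a best response always earns at least $1/n$.
An additive $(c/n)$-well-supported equilibrium is thus a $K$-equilibrium with $K = 1/(1-c) < \sqrt 2$.
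On the other hand, against uniform play every strategy of a 2-sparse game earns between 0 and $2/n$.
\end{proof}

\section{An algorithm at the threshold}
\label{sec:algorithm}

At $K = \sqrt 2$ the configuration of section \ref{sec:model} is no longer available.
One might expect some larger configuration to take its place.
The next result rules this out, unless all problems in PPAD can be solved in polynomial time.

\begin{theorem}
\label{thm:algorithm}
A $\sqrt 2$-equilibrium of a 2-sparse game can be computed in polynomial time.
\end{theorem}

In this section $K = \sqrt 2$, so that $K/2 = 1/K$.
All comparisons between a rational number and $K$ or $1/K$ are made by squaring.

We begin by checking every pure profile, and we stop if one of them is a $K$-equilibrium.
Otherwise let $M$ be the matrix (\ref{eq:block}), which is then nonzero and 2-sparse.
By lemma \ref{lem:balanced}(a) it is enough to find a $K$-balanced vector.
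Rescaling a column of $M$ only rescales the corresponding level, so we may assume that each nonzero column has largest entry 1.

Call an entry of $M$ \emph{strong} if it is at least $1/K$, and \emph{weak} if it is positive but less than $1/K$.
Then
\begin{equation}
M_{ij} \text{ is strong} \implies \text{column $i$ is nonzero}.
\label{eq:regular}
\end{equation}
Indeed, a strong entry $M_{ij}$ means that strategy $i$ is within a factor $K$ of a best response to $j$.
If column $i$ were zero, every strategy would earn 0 against $i$, and the pure profile made of $i$ and $j$ would be a $K$-equilibrium.

A nonzero column is \emph{rigid} if it has one strong entry.
That entry equals 1, and its row is the \emph{main row} of the column.
A column $j$ is \emph{flexible} if it has two strong entries, in rows $i$ and $i'$.
We then write
\begin{equation*}
\rho_j(i) = M_{ij} / M_{i'j} \in [1/K, K].
\end{equation*}

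Let $S$ be a set of nonzero columns.
View each flexible column of $S$ as an edge joining its two rows.
Since $M$ is 2-sparse, these edges form disjoint paths and cycles, which we call the \emph{runs} of $S$.
(Two parallel edges form a cycle.)
Let $i$ be an end row of a run which is a path, and let $j$ be the column of the run at that end.
At most one other column of $S$ has a nonzero entry in row $i$, and such a column is rigid.
Denote that entry by $b$, with $b = 0$ if there is none.

\begin{definition}
The end $i$ is open if $b < 1/K$ and $b + \rho_j(i) \leq K$.
\end{definition}

In particular, an end with $b = 0$ is open.
The algorithm will orient some flexible columns, each from one of its rows (its \emph{tail}) to the other (its \emph{head}).
An orientation is never changed once it is given.

\paragraph{Elimination algorithm.}
\begin{enumerate}
\item Let $S$ be the set of all nonzero columns, none of them oriented.
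\item For each unoriented run of $S$ that has an open end, choose such an end and orient all columns of the run away from it.
\item Say that a rigid column \emph{holds} its main row, an oriented column holds its head, and an unoriented flexible column holds both its rows. Let $H$ be the set of rows held by the columns of $S$.
\item If $H \neq S$, replace $S$ by $H$ and return to step 2.
\item Otherwise, minimize $\kappa$ over $(z, \kappa)$ subject to $z \geq 0$, $z_j = 0$ for $j \notin S$, $(Mz)_i \leq \kappa$ for all $i$, and $(Mz)_i \geq 1$ for $i \in S$.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{thm:algorithm}]
We first show that step 5 is reached.
A column only holds rows in which its entry is strong, so by (\ref{eq:regular}) we have $H \subset S$ in the first round.
Removing or orienting columns can only shrink the set of held rows.
By induction, each new set $H$ is contained in the previous one, which is the current $S$.
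Moreover $H$ is never empty, as every column of $S$ holds a row.
The number of rounds is therefore at most the order of $M$, and the algorithm ends with $H = S \neq \emptyset$.

After each execution of step 2, every run satisfies one of the following:
\begin{itemize}
\item[(U)] it is unoriented and has no open end;
\item[(O)] it is a path, all its columns are oriented in the same direction, and the end from which it starts is open.
\end{itemize}
To see this, note that runs can only split or shorten as $S$ shrinks.
What remains of an unoriented run is unoriented, and step 2 puts it in case (U) or (O).
A remaining piece of an oriented run starts either at the original starting end, where $b$ is unchanged or has dropped to 0, or at a row whose other column has been removed, where $b = 0$.
In both cases that end is open.

We now show that the linear program of step 5 has a feasible point with $\kappa = K$.
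Let $Z$ be the set of vectors $z$ which vanish outside $S$, with $z_j \in [1/K, 1]$ for rigid $j \in S$ and $z_j \in [0,K]$ for flexible $j \in S$.
We call $M_{ij} z_j$ the \emph{contribution} of column $j$ to row $i$, and we write
\begin{equation*}
d_{ij} = (Mz)_i - M_{ij} z_j
\end{equation*}
for the contribution of the other column, if any.
For an unoriented flexible column $j \in S$ and each of its two rows $i$, put $f_{ij} = 1 - d_{ij}$ if row $i$ contains a weak entry of a column of $S$, and $f_{ij} = 1/2$ otherwise.
Consider the following equations, one for each $j \in S$:
\begin{align}
z_j &= \max \{ 1/K, \, 1 - d_{ij} \}
&& \text{if $j$ is rigid with main row $i$}, \label{eq:rigid} \\
z_j &= \max \{ 0, \, 1 - d_{ij} \} / M_{ij}
&& \text{if $j$ is oriented with head $i$}, \label{eq:oriented} \\
z_j &= \max \{ f_{ij} / M_{ij}, \, f_{i'j} / M_{i'j} \}
&& \text{if $j$ is unoriented with rows $i, i'$}. \label{eq:unoriented}
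\end{align}
On $Z$, a weak entry $b$ belongs to a rigid column and contributes between $b/K$ and $b < 1/K$.
Hence $0 < f_{ij} \leq 1$.
Since strong entries are at least $1/K$, the right-hand sides define a continuous map from $Z$ to itself.
By Brouwer's theorem the equations have a solution $z \in Z$, which we now fix.
(The algorithm does not compute this solution. It only serves to show that the linear program is feasible.)

By (\ref{eq:oriented}), an oriented column $j$ contributes at most 1 to its head.
It therefore contributes at most $\rho_j(i) \leq K$ to its tail $i$.

For an unoriented column $j$ and each of its rows $i$, we claim that
\begin{equation}
f_{ij} \leq M_{ij} z_j \leq \max \{ f_{ij}, \, 1/K \}.
\label{eq:window}
\end{equation}
The lower bound is immediate from (\ref{eq:unoriented}).
For the upper bound, suppose that the maximum in (\ref{eq:unoriented}) is attained at row $i$.
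The contribution to $i$ is then $f_{ij}$, and the contribution to $i'$ is $f_{ij} / \rho_j(i)$.
We must show that the latter is at most $1/K$.
If row $i$ contains no weak entry of a column of $S$, then $f_{ij} / \rho_j(i) \leq K/2 = 1/K$.
If it contains such an entry $b$, then $i$ is an end of the run, and by (U) this end is not open.
So $b > K - \rho_j(i)$, and
\begin{equation*}
f_{ij} = 1 - d_{ij} \leq 1 - b/K < \rho_j(i) / K.
\end{equation*}
This proves (\ref{eq:window}).

We can now check the load of each row $i$.
Only columns of $S$ are considered, and there are four cases.

\emph{Case 1: $i$ is the main row of a rigid column $j$.}
We show that $d_{ij} \leq 1/K$.
This is clear if row $i$ has no other column, or if the other entry is weak.
If the other column is unoriented, it follows from (\ref{eq:window}), where $f = 1/2$.
If the other column is rigid with main row $i$, or oriented with head $i$, it follows from (\ref{eq:rigid}) or (\ref{eq:oriented}), because $1 - z_j \leq 1 - 1/K < 1/K$.
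The other column cannot be oriented with tail $i$, since its run would start at an end with $b = 1$, contrary to (O).
By (\ref{eq:rigid}), the load is $\max \{ 1/K + d_{ij}, \, 1 \}$, which lies in $[1,K]$.

\emph{Case 2: $i$ is not a main row, and is the head of an oriented column $j$.}
By (O), the other column of row $i$, if any, has a weak entry there or is oriented with tail $i$.
So $d_{ij} \leq K$.
By (\ref{eq:oriented}), the load is $\max \{ d_{ij}, 1 \} \in [1,K]$.

\emph{Case 3: $i$ is not a main row, and is a row of an unoriented flexible column $j$.}
By (U), row $i$ has a second column.
If that column is flexible, it is unoriented too.
Both contributions then lie in $[1/2, 1/K]$ by (\ref{eq:window}), so the load lies in $[1,K]$.
Otherwise its entry is weak, so that $d_{ij} < 1/K$ and $f_{ij} = 1 - d_{ij}$.
By (\ref{eq:window}), the load is at least 1 and at most $\max \{ 1, \, d_{ij} + 1/K \} \leq K$.

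\emph{Case 4: $i$ is not held.}
Here we only need the load to be at most $K$.
Each column of row $i$ has a weak entry there or is oriented with tail $i$.
A single such column contributes at most $K$, and two weak entries contribute less than $2/K = K$.
Two tails cannot meet, by (O).
If the tail of $j$ meets a weak entry $b$, then the run of $j$ starts at $i$.
This end is open by (O), so the load is at most $b + \rho_j(i) \leq K$.

Thus all loads are at most $K$, and those of $H = S$ are at least 1.
The linear program of step 5 has rational data, and its optimal value is at most $K$.
An optimal solution, which can be found in polynomial time, is nonzero and satisfies (\ref{eq:cap}) and (\ref{eq:floor}).
Lemma \ref{lem:balanced}(a) turns it into a $K$-equilibrium.
\end{proof}

\section{Sparsity and payoff values}
\label{sec:values}

We return to exact equilibria.
With $K = 1$, theorem \ref{thm:hardness} gives hardness for the payoffs $\{0, a, b\}$ whenever $1/2 < a/b < 1$.
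The tests (\ref{eq:test}) fail at smaller ratios, because the two arcs of weight $a/b$ can no longer overload $s^+$.
It is natural to ask whether those ratios are easy, as win-lose games are.
They are not.

\begin{theorem}
\label{thm:values}
Fix rational numbers $0 < a < b$.
Finding a Nash equilibrium of a 2-sparse game with payoffs in $\{0, a, b\}$ is PPAD-complete.
\end{theorem}

The proof, in appendix \ref{app:values}, keeps the rails and blocks of section \ref{sec:hardness} and changes the tests.
Each test now compares its probe with a reference node, whose level is forced to lie strictly between 0 and 1.

This supplies the missing case in the following classification.

\begin{corollary}
Fix $k \geq 1$ and a finite set $V$ of nonnegative rationals which contains 0 and at least one positive number.
Finding a Nash equilibrium of a $k$-sparse game with payoffs in $V$ takes polynomial time if $k = 1$, or if $k = 2$ and $|V| = 2$.
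It is PPAD-complete in all other cases.
\end{corollary}

\begin{proof}
Games with one positive payoff are win-lose games up to scaling.
Such games can be solved in polynomial time when they are 2-sparse \citep{CDT2006, CLR2006}, and are PPAD-hard when they are 3-sparse \citep{BFGS2026}.
This covers the case $k = 2$, $|V| = 2$, and the case $k \geq 3$.
Theorem \ref{thm:values} covers $k = 2$, $|V| \geq 3$.

For $k = 1$, suppose that no pure equilibrium exists, and let $M$ be the matrix (\ref{eq:block}).
Start from a nonzero column $j$, move to the unique $i$ with $M_{ij} > 0$, and repeat.
A zero column is never reached, since it would give a pure equilibrium, so the walk enters a cycle.
Set $z_j = 1/M_{ij}$ for each step from $j$ to $i$ on this cycle, and $z_j = 0$ elsewhere.
The loads are 1 on the cycle and 0 off it, so $z$ is 1-balanced.
\end{proof}

\paragraph{}
Taken together, these results show that 2-sparse win-lose games are easy because of their payoff values as well as their sparsity.
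Any second positive payoff makes exact equilibria PPAD-complete, and a suitable one preserves hardness up to any factor below $\sqrt 2$.
At $\sqrt 2$, every 2-sparse game with nonnegative payoffs can be solved in polynomial time.
Whether some constant factor is achievable in all nonnegative bimatrix games remains open.

\newpage
\appendix

\section*{\huge Appendix}

\section{Proof of theorem \ref{thm:values}}
\label{app:values}

Let $t = a/b \in (0,1)$.
We modify the graph built in the proof of theorem \ref{thm:hardness}, so that all track arcs have weight 1 and all side arcs have weight $t$.

For each test $s$ with probe $p$, add three new nodes $q$, $h$ and $g$, and replace the arcs (\ref{eq:test}) by
\begin{align*}
\text{track arcs:} &\quad s \to s^+, \quad s \to s^-, \quad q \to h, \quad h \to g, \\
\text{side arcs:} &\quad p \to s^+, \quad h \to s^-, \quad q \to g.
\end{align*}
The paths $q \to h \to g$ of the one or two tests of a block are placed in series in front of its entry.
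That is, the last nodes of the two rails of the preceding block now point to the first node $q$, and each node $g$ has a track arc to the next node $q$ or to the entry.
The rails and the arcs into them are unchanged.

Every node still has at most two incoming and two outgoing arcs, and at least one outgoing arc of weight 1.
If $M$ is the matrix of the new graph, then $(bI, bM^\top)$ is a 2-sparse game with payoffs in $\{0, a, b\}$, and it has the same equilibria as $(I, M^\top)$.
By lemma \ref{lem:balanced}(b), it is enough to recover a solution of the circuit from a 1-balanced vector $z$.

\begin{proof}
All levels are at most 1, since every node has an outgoing arc of weight 1.
Each node receives at most one side arc, which contributes at most $t < 1$ to its load.
An active node has load 1, so it has an active predecessor along a track arc.
This is property (P1).

As before, (P1) yields a cycle of track arcs whose nodes are all active, and this cycle visits every block.
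It must then contain the nodes $q$, $h$ and $g$ of every test.
Because $h$ is active, its load $z_q$ equals 1.
Because $g$ is active, its load $z_h + t z_q$ equals 1 as well.
Hence
\begin{equation*}
z_h = 1 - t \in (0,1).
\end{equation*}

The loads of $s^+$ and $s^-$ are $z_s + t z_p$ and $z_s + t z_h$ respectively.
Both are at most 1, and the load of an active node equals 1.
If $s^+$ is active, it follows that $z_p \geq z_h > 0$.
If $s^-$ is active, it follows that $z_p \leq z_h < 1$.
This is property (P2).

The remainder of the proof of theorem \ref{thm:hardness} used only (P1), (P2), the fact that the active cycle visits every block, and the arcs within and into the rails.
It therefore applies unchanged, and yields a solution of the circuit.
\end{proof}

\end{document}
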